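\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Observation}[Theorem]{Observation}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Data}[Theorem]{Data}
\newtheorem{notation}[Theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{{\pmb a}}
\newcommand{\bb}{{\pmb b}}
\newcommand{\bo}{{\pmb o}}
\newcommand{\br}{{\pmb \rho}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[The Weak Lefschetz Property over the integers]{\bf The Weak Lefschetz Property for monomial complete intersections over the integers}
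\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. Primary 13E10; Secondary 13C40, 13A35, 15A21.}
\thanks{Keywords: Complete intersections, Fitting ideals, Smith normal form, Weak Lefschetz Property}

\begin{abstract}
Let $A=\Z[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$ and $L=x_1+\dots+x_n$. The Weak Lefschetz Property (WLP) fails in characteristic $p$ exactly when $A/LA$ has $p$-torsion. These primes were found by Brenner--Kaid and Kustin--Vraciu for equal exponents, and recently by Kyomuhangi--Marangone--Raicu--Reed and by LaClair for all exponents. We determine the exact order of the torsion subgroup of $A/LA$ in every degree, for every $n$ and all exponents. The answer is an explicit product over prime powers. It yields the classification of the WLP and the least degree of a non-Koszul relation in every characteristic. When $n=3$ it also yields the Smith normal form of $L$, and this answers Kuperberg's question about the cokernel of a Carlitz matrix. For the proof we let the variables $q$-commute and show that the ideal of maximal minors of $L$ becomes a principal ideal of $\Z[q,q^{-1}]$, generated by a product of cyclotomic polynomials.
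\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra over a field has the {\it Weak Lefschetz Property} (WLP) if multiplication by some linear form is injective or surjective in each degree. For a commutative ring $R$ and an $n$-tuple $\ba=(a_1,\dots,a_n)$ of positive integers, put $|\ba|=\sum a_i$ and
$$A(R,\ba)=\frac{R[x_1,\dots,x_n]}{(x_1^{a_1},\dots,x_n^{a_n})},\qquad L=x_1+\dots+x_n,\qquad \sigma(\ba)=|\ba|-n.$$
Let $\pmb k$ be an infinite field. The WLP for $A(\pmb k,\ba)$ may be tested on $L$, and it holds in characteristic zero by a theorem of Stanley \cite{St}. In characteristic $p$, the case of equal exponents was settled by Brenner and Kaid \cite{BK} for $n=3$ and by Kustin and Vraciu \cite{KV} for $4\le n$. Unequal exponents were studied in \cite{Han,LZ,Co,V,LN}. The classification was completed in 2026 by Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR3} and, independently, by LaClair \cite{La}. We quote it in LaClair's form.

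\begin{Theorem}[\cite{KMRR3,La}]\label{known}
Assume that $\pmb k$ has characteristic $p$, $3\le n$, and $2\le a_i$ for all $i$. Then $A(\pmb k,\ba)$ fails the WLP if and only if there are a positive integer $e$ and $\pmb m\in\Z_{\ge0}^n$ such that $|\pmb m|$ is even, $2\max m_i\le|\pmb m|$, the entries of $\ba-p^e\pmb m$ are positive, and
$$\sum_{i=1}^n|a_i-p^e(m_i+1)|<(n-2)(p^e-1).$$
\end{Theorem}

All of these results concern the graded abelian group
$$C(\ba)=A(\Z,\ba)/LA(\Z,\ba).$$
The group $C(\ba)_j$ is finite when $\sigma(\ba)<2j$, and the WLP holds in characteristic $p$ if and only if all of these finite groups have order prime to $p$. Theorem~\ref{known} therefore identifies the primes which divide the orders. The recursions of \cite{KMRR1,KMRR2} give, in addition, the dimension of $C(\ba)_j\otimes\pmb k$. Neither result gives the power of $p$ which occurs. The order of $C(\ba)_j$ is known when $2j=\sigma(\ba)+1$, where it is a determinant that was evaluated by Proctor \cite{P}, and when all $a_i=2$, by Wilson's diagonal form \cite{Wi}. In general it is the greatest common divisor of the maximal minors of a rectangular matrix, and we know of no earlier formula for it, even for $n=3$.

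In this paper we calculate the order in all cases. For a rational function $f(z)$, let $\langle f\rangle_j$ be the coefficient of $z^j$ in the expansion of $f$ in {\it descending} powers of $z$. Write $[m]_z=1+z+\dots+z^{m-1}$, and define
$$\kappa_k(\ba)=\Big\langle(1-z)\prod_{i=1}^n[a_i]_z\Big\rangle_k,\qquad
\Theta(\ba;z)=\sum_{0\le 2k\le\sigma(\ba)}(\sigma(\ba)+1-2k)\,\kappa_k(\ba)\,z^k.$$
Take $\Theta$ to be $0$ for a tuple with a zero entry. For each positive integer $\ell$, define
\begin{gather*}
P_\ell(\ba;z)=\sum_{0\le u_1,\dots,u_n<\ell}z^{u_1+\dots+u_n}\,
\Theta\left(\left\lceil\tfrac{a_1-u_1}{\ell}\right\rceil,\dots,\left\lceil\tfrac{a_n-u_n}{\ell}\right\rceil;z^\ell\right),\\
T_\ell(\ba;z)=\frac{P_\ell(\ba;z)}{[\ell]_z},\qquad\text{and}\qquad c_\ell(\ba,j)=\langle T_\ell(\ba;z)\rangle_j.
\end{gather*}
Our main result, Theorem~\ref{main}, shows that if $\sigma(\ba)<2j$, then the integers $c_\ell(\ba,j)$ are non-negative and
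\begin{equation}\label{order}
\boxed{\ |C(\ba)_j|=\prod_{p\text{ prime}}\ \prod_{1\le e}\ p^{\,c_{p^e}(\ba,j)}.\ }
\end{equation}
There is no restriction on $n$ or on $\ba$. The torsion in the remaining degrees, and the torsion in the cokernels of all powers of $L$, are covered by Corollary~\ref{alldegrees}.

We give two applications. Theorem~\ref{mgd} reads off from (\ref{order}) the least degree of a non-Koszul relation on $x_1^{a_1},\dots,x_{n-1}^{a_{n-1}},(x_1+\dots+x_{n-1})^{a_n}$ in characteristic $p$. In particular, it classifies the WLP without the use of Theorem~\ref{known}. Theorem~\ref{snf} gives the isomorphism type of $C(\ba)_j$ when $n=3$. As a special case we obtain the Smith normal form of the Toeplitz matrices of binomial coefficients whose determinants are used in \cite{KV}. These are the Carlitz matrices, whose determinants count plane partitions in a box. Kuperberg asked for their cokernels and proposed conjectures which imply an answer; see \cite{Ku}. For $4\le n$ we determine the order of $C(\ba)_j$, but not its isomorphism type.

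The proof of (\ref{order}) has four parts.

\smallskip\noindent{\bf (1)} We deform $A(\Z,\ba)$ by imposing $x_kx_i=qx_ix_k$ for $i<k$. The goal is to show that the maximal minors of $L$ generate the same ideal as $\prod_{2\le\ell}\Phi_\ell(q)^{c_\ell(\ba,j)}$, where $\Phi_\ell$ is the $\ell$-th cyclotomic polynomial. The deformation separates the contributions of $p,p^2,\dots$ from one another. The idea of studying such cokernels by way of a $q$-analogue appears in \cite{Ku}. The deformation is set up in Section~2.

\smallskip\noindent{\bf (2)} Modulo $\Phi_\ell$ one has $L^\ell=x_1^\ell+\dots+x_n^\ell$. This substitute for the Frobenius endomorphism is available in characteristic zero, and it relates $\ba$ to tuples of size about $\ba/\ell$. Section~3 collects what induction says about the smaller tuples.

\smallskip\noindent{\bf (3)} In Section~4 we produce one element of the ideal of minors whose leading term at $\Phi_\ell$ can be calculated. Here monomials are sorted by the residues of their exponents. In characteristic $p$ this device is due to Han and Monsky \cite{HM}, and it is also used in \cite{V,La}.

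\smallskip\noindent{\bf (4)} In Section~5 we show that $\Phi_\ell^{c_\ell(\ba,j)}$ divides every maximal minor. The leading term from (3) then leaves no room for any further factor.

\medskip

We end the introduction with the notation which is used throughout.

\begin{Remark}\label{strings}
Stanley's theorem \cite{St} states that, over a field of characteristic zero, $L^{\sigma-2k}\colon A_k\to A_{\sigma-k}$ is bijective for $0\le 2k\le\sigma=\sigma(\ba)$. Suppose, more generally, that $M=M_0\oplus\dots\oplus M_\sigma$ is a finitely generated free module over a local ring, that $X$ is an operator of degree one, and that each $X^{\sigma-2k}\colon M_k\to M_{\sigma-k}$ is bijective. Then $M_k=XM_{k-1}\oplus(\ker X^{\sigma-2k+1})_k$ for $2k\le\sigma$. Hence $M$ has a basis made of {\it strings} $y,Xy,\dots,X^{\sigma-2k}y$, with $y\in M_k$ and $X^{\sigma-2k+1}y=0$. In $A(\Q,\ba)$ there are $\kappa_k(\ba)$ strings which start in degree $k\le\sigma/2$, and the sum of their lengths is $\langle\Theta(\ba;z)\rangle_k$.
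\end{Remark}

\begin{notation}\label{corners}
Let $\cB_\ell(\ba)$ be the set of $n$-tuples $\bb$ of positive integers with $|a_i-\ell b_i|<\ell$ for all $i$. Each $\bb\in\cB_\ell(\ba)$ determines tuples $\bo$ and $\br$ and a polynomial $n_\bb$ by
$$o_i=\max\{0,a_i-\ell b_i\},\qquad \rho_i=\ell-|a_i-\ell b_i|,\qquad n_\bb(z)=z^{|\bo|}\prod_{i=1}^n[\rho_i]_z.$$
Since $2o_i+(\rho_i-1)+\ell(b_i-1)=a_i-1$, we have
\begin{equation}\label{center}
\sigma(\ba)=2|\bo|+\sigma(\br)+\ell\sigma(\bb).
\end{equation}
As in \cite{KV}, the symbol $2\!:\!h$ stands for $h$ entries equal to $2$.
\end{notation}

\begin{Observation}\label{T}
The following statements hold, with all sums taken over $\bb\in\cB_\ell(\ba)$.
\begin{enumerate}
\item $P_\ell(\ba;z)=\sum n_\bb(z)\Theta(\bb;z^\ell)$. In particular, $\deg T_\ell(\ba;z)\le\sigma(\ba)-\ell+1$.
\item $T_{\ell m}(\ba;z)=\sum n_\bb(z)T_m(\bb;z^\ell)/[\ell]_z$ for every positive integer $m$.
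\item If $2\le\ell$, then $T_\ell((2,\ba);z)=(1+z)T_\ell(\ba;z)$.
\end{enumerate}
\end{Observation}

\begin{proof}
The integers $u$ with $0\le u<\ell$ and $\lceil(a_i-u)/\ell\rceil=b_i$ are $o_i,\dots,o_i+\rho_i-1$. This and (\ref{center}) give (1). For (2), use $[\ell m]_z=[\ell]_z[m]_{z^\ell}$ and
$$\left\lceil\frac{a_i-u-\ell u'}{\ell m}\right\rceil=\left\lceil\frac{\lceil(a_i-u)/\ell\rceil-u'}{m}\right\rceil\qquad(0\le u<\ell,\ 0\le u'<m).$$
For (3), note that $\lceil(2-u)/\ell\rceil$ is $1$ for $u=0,1$ and is $0$ for $2\le u<\ell$, and that an entry equal to $1$ has no effect on $\Theta$.
\end{proof}

\begin{Example}
Let $\ba=(4,4,4,4)$, so that $\sigma(\ba)=12$. Then $T_2=(1+z)^3(5+9z^2+2z^4)$, the degree of $T_3$ is $6$, and $T_\ell=[4]_z^4/[\ell]_z$ for $4\le\ell$. Formula (\ref{order}) gives
$$|C(\ba)_7|=2^{2+6}\cdot5^3,\qquad|C(\ba)_8|=2^3\cdot5,\qquad|C(\ba)_9|=2.$$
The group $C(\ba)_7$ is generated by six elements, so the exponent $8$ exceeds the dimension that one sees in characteristic $2$.
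\end{Example}

\section{A deformation of $A(\Z,\ba)$}

In this section we define the deformation and describe it when all of the exponents are small. Lemmas~\ref{filtration} and~\ref{fusion} are versions of familiar facts about good filtrations and tilting modules for quantum $\mathfrak{sl}_2$; compare \cite{AP}. We prove them in the form that we need.

\begin{Definition}\label{Fmod}
Let $R$ be a commutative ring with a chosen unit $q$, and write $[m]=[m]_q$. An {\it $F$-module} is a graded $R$-module which is free with a finite homogeneous basis, together with an operator $F$ of degree one. The tensor product of two $F$-modules carries the operator
$$F(y\otimes y')=Fy\otimes y'+q^{\deg y}\,y\otimes Fy'.$$
Let $W_r$ be $R[x]/(x^r)$, with $F$ equal to multiplication by $x$. Let $\nabla_m$ have the basis $e_0,\dots,e_m$, with $\deg e_i=i$ and $Fe_i=[m-i]e_{i+1}$. Finally, put
$$\cA(\ba)=R\langle x_1,\dots,x_n\rangle\big/\big(x_i^{a_i},\ x_kx_i-qx_ix_k\text{ for }i<k\big),$$
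with $F$ equal to left multiplication by $x_1+\dots+x_n$.
\end{Definition}

The tensor product is associative, and the ordered monomials identify $\cA(\ba)$ with $W_{a_1}\otimes\dots\otimes W_{a_n}$. Multiplying $F$ by a unit does not change the isomorphism class of an $F$-module, because the graded pieces may be rescaled. It follows that shifts of degree commute with tensor products up to isomorphism. When $q=1$, the pair $(\cA(\ba),F)$ is $(A(R,\ba),L)$.

\begin{Lemma}\label{filtration}
The $F$-module $\nabla_{m_1}\otimes\dots\otimes\nabla_{m_n}$ has a filtration whose factors have the form $\nabla_m(-k)$ with $m+2k=m_1+\dots+m_n$.
\end{Lemma}

\begin{proof}
By induction, it is enough to exhibit an exact sequence
\begin{equation}\label{CG}
0\to(\nabla_{m-1}\otimes\nabla_{r-1})(-1)\to\nabla_m\otimes\nabla_r\to\nabla_{m+r}\to0
\end{equation}
for positive $m$ and $r$. The basis $f_{ij}=q^{-i(r-j)}e_i\otimes e_j$ of the middle term satisfies
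\begin{equation}\label{fij}
Ff_{ij}=q^{r-j}[m-i]f_{i+1,j}+[r-j]f_{i,j+1}.
\end{equation}
The two coefficients add up to $[m+r-i-j]$, so $f_{ij}\mapsto e_{i+j}$ is a surjection of $F$-modules. Its kernel has the basis $g_{ij}=q^i(f_{i+1,j}-f_{i,j+1})$, for $0\le i<m$ and $0\le j<r$. From (\ref{fij}) one obtains
$$Fg_{ij}=q^{r-1-j}[m-1-i]g_{i+1,j}+[r-1-j]g_{i,j+1},$$
and this is (\ref{fij}) for the pair $(m-1,r-1)$.
\end{proof}

\begin{Data}\label{data}
The pair $(\Lambda,\ell)$ has one of the following two types.
\begin{itemize}
\item[(I)] The integer $\ell$ is at least $2$, and $\Lambda$ is the completion of $\Q[q]$ at $(\Phi_\ell)$.
\item[(II)] The ring $\Lambda$ is the completion of $\Z[q,q^{-1}]$ at a maximal ideal $\mathfrak m$ of residue characteristic $p$, and $\ell$ is the least positive integer with $[\ell]\in\mathfrak m$.
\end{itemize}
In both cases put $t=[\ell]$ and $\cO=\Lambda/t\Lambda$, and write a bar for reduction modulo $t$.
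\end{Data}

In both types $[1],\dots,[\ell-1]$ are units of $\Lambda$. In type (II), $\ell$ is the order of $q$ in the finite residue field, unless this order is $1$, in which case $\ell=p$. Therefore, for $2\le m$,
\begin{equation}\label{nonunits}
\Phi_m\in\mathfrak m\iff m=\ell p^e\text{ for some }0\le e.
\end{equation}
So $t$ is a unit multiple of $\Phi_\ell$ in both types. In type (I), $\cO$ is the $\ell$-th cyclotomic field, and we let $v$ be the trivial valuation on it. In type (II), $\cO$ is a completion of the ring of integers of that field. It is a discrete valuation ring of characteristic zero, and we let $v$ be its valuation, normalized by $v(p)=1$. In each case $t$ is a prime element of the domain $\Lambda$, and $v(0)=\infty$.

\begin{Lemma}\label{fusion}
Adopt Data {\rm\ref{data}}, and let $1\le\rho_i\le\ell$ for all $i$. Over $\Lambda$ there is an isomorphism of $F$-modules
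$$\cA(\br)\cong V\oplus(W_\ell\otimes N),$$
where $V$ is a direct sum of modules $W_r(-k)$ with $r<\ell$ and $r-1+2k=\sigma(\br)$, and $N$ has a filtration with factors $\nabla_m(-k)$ such that $m+2k=\sigma(\br)-\ell+1$.
\end{Lemma}

\begin{proof}
If $r\le\ell$, then $W_r\cong\nabla_{r-1}$. For $1\le r<\ell$, (\ref{CG}) gives a surjection $W_r\otimes W_2\to W_{r+1}$ with kernel $W_{r-1}(-1)$, where $W_0=0$. It splits because $F^{r+1}(1\otimes1)=0$. Let $w_r$ be the class of $W_r$ in the split Grothendieck ring of $F$-modules, and let $z$ be the class of $W_1(-1)$. We have shown that $w_{r+1}=w_rw_2-zw_{r-1}$ for $r<\ell$. Hence, for $r\le\ell$, the class $w_r$ is the image of $(\xi_1^r-\xi_2^r)/(\xi_1-\xi_2)$ under the homomorphism of symmetric polynomials which sends $\xi_1+\xi_2$ to $w_2$ and $\xi_1\xi_2$ to $z$. For $1\le r,r'\le\ell$ it follows that
$$w_rw_{r'}=\begin{cases}
\sum_{0\le k<\min\{r,r'\}}z^kw_{r+r'-1-2k}&\text{if }r+r'\le\ell,\\[3pt]
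w_\ell w_{r+r'-\ell}+z^{r+r'-\ell}w_{\ell-r}w_{\ell-r'}&\text{if }\ell<r+r'.
\end{cases}$$
The first line applies to the last product in the second line, unless that product is zero. The Krull--Schmidt theorem holds for $F$-modules because $\Lambda$ is complete and local, so these equalities come from isomorphisms. Induction on $n$ now gives the decomposition. The module $N$ which results is a direct sum of shifted tensor products of modules $W_r$ with $r\le\ell$, and in each summand the lowest and highest degrees add up to $\sigma(\br)-\ell+1$. Apply Lemma~\ref{filtration}.
\end{proof}

\begin{Observation}\label{wall}
For every $F$-module $N$ over $\Lambda$ one has $W_\ell\otimes N=\bigoplus_{i=0}^{\ell-1}F^i(1\otimes N)$. The component of $F^\ell(1\otimes y)$ in $1\otimes N$ is $\varepsilon\,(1\otimes F^\ell y)$, where $\varepsilon=(-1)^{\ell-1}q^{\ell(\ell-1)/2}$. Furthermore, $\bar\varepsilon=1$.
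\end{Observation}

\begin{proof}
The element $F^i(1\otimes y)$ is $x^i\otimes y$ plus terms with smaller powers of $x$. This gives the direct sum. Define $\theta(x^i\otimes y)=(-1)^iq^{i(i-1)/2}F^iy$. Then $\theta F(x^i\otimes y)$ is $0$ for $i<\ell-1$ and is $\varepsilon F^\ell y$ for $i=\ell-1$. So $\theta$ is the projection onto $1\otimes N$, and the second assertion follows. Finally, $\bar q^{\,\ell(\ell-1)/2}$ is the product of all $\ell$-th roots of unity, which is $(-1)^{\ell-1}$.
\end{proof}

\section{Consequences of the inductive hypothesis}

Retain Data~\ref{data}. This section is about the commutative algebras $A(\cO,\bb)$.

A {\it maximal minor} of a map of free modules will always mean a minor whose size is the rank of the target. If $\varphi$ is a map of free $\cO$-modules, let $v(\varphi)$ be the least valuation of a maximal minor. In type (II) this is the length of $\coker\varphi$ divided by the length of $\cO/p\cO$. In type (I) it is $0$ if $\varphi$ is surjective and $\infty$ otherwise. If $\varphi\colon Y'\to Y$ and $\chi\colon Y\to Y''$ have finite $v$, then the exact sequence
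$$0\to Y/(\varphi Y'+\ker\chi)\to\coker\chi\varphi\to\coker\chi\to0$$
shows that
\begin{equation}\label{add}
v(\chi\varphi)=v(\chi)+v(\varphi)\iff\ker\chi\subseteq\varphi Y'.
\end{equation}

\begin{Definition}\label{good}
Put $\tau(\bb;z)=0$ in type (I) and $\tau(\bb;z)=\sum_{1\le e}T_{p^e}(\bb;z)$ in type (II). The sum converges in $\Z((z^{-1}))$ by Observation~\ref{T}(1). Call the tuple $\bb$ {\it good} if, whenever $0\le h$ and $\sigma(\bb)+h<2j$,
$$v\Big(L\colon A(\cO,(2\!:\!h,\bb))_{j-1}\to A(\cO,(2\!:\!h,\bb))_j\Big)=\big\langle(1+z)^h\tau(\bb;z)\big\rangle_j.$$
\end{Definition}

In type (I) every tuple is good, by Stanley's theorem. In type (II), Observation~\ref{T}(3) shows that $\bb$ is good provided (\ref{order}) holds for all of the tuples $(2\!:\!h,\bb)$.

\begin{Lemma}\label{kerim}
Let $\bb$ be good and $M=A(\cO,\bb)$. If $\sigma(\bb)<2j$, then $(\ker L)_j\subseteq LM_{j-1}$.
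\end{Lemma}

\begin{proof}
The cokernel of $L$ on $A(\cO,(2,\bb))$ is $M/L^2M$. The cases $h=1$ and $h=0$ of Definition~\ref{good} therefore give
$$v(L^2\colon M_{j-1}\to M_{j+1})=v(L\colon M_{j-1}\to M_j)+v(L\colon M_j\to M_{j+1}).$$
Apply (\ref{add}).
\end{proof}

Let $\nabla^\circ_h$ be the free $\cO$-module with basis $y_0,\dots,y_h$, where $\deg y_r=h-r$, together with the operator $\partial y_r=ry_{r-1}$. This is the module $\nabla_h$ of Definition~\ref{Fmod} for the ring $\cO$ and the unit $1$.

\begin{Lemma}\label{classical}
Let $\bb$ be good, $M=A(\cO,\bb)$, and $\lambda$ be an indeterminate. If $0\le h$ and $\sigma(\bb)+h<2j$, then the matrix of
$$\lambda\,\partial\otimes1+1\otimes L\colon(\nabla_h^\circ\otimes M)_{j-1}\to(\nabla_h^\circ\otimes M)_j,$$
in the bases $\{y_r\otimes\text{monomial}\}$, has a maximal minor $\omega\lambda^c$ with $\omega\in\cO$,
$$c=\big\langle[h+1]_z\Theta(\bb;z)\big\rangle_j,\qquad\text{and}\qquad v(\omega)=\big\langle[h+1]_z\tau(\bb;z)\big\rangle_j.$$
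\end{Lemma}

\begin{proof}
Write $\sigma=\sigma(\bb)$, $i=j-h$, and $H_k=\operatorname{rank}M_k$. The source is $\bigoplus_{r}y_r\otimes M_{i+r-1}$, the target is $\bigoplus_ry_r\otimes M_{i+r}$, and the hypothesis says that $\sigma<2i+h$. The asserted values are
$$c=\sum_{k=i}^{i+h}\langle\Theta(\bb;z)\rangle_k\qquad\text{and}\qquad v(\omega)=\sum_{k=i}^{i+h}\langle\tau(\bb;z)\rangle_k.$$

Assume first that $2i+h=\sigma+1$. Then $H_{i+h}=H_{i-1}$, so the matrix is square. The entries from $L$ raise the degree in $M$ by one, and the entries from $\lambda\partial$ preserve it. Hence every non-zero term of the determinant uses exactly $(i+h)H_{i+h}-(i-1)H_{i-1}=(h+1)H_{i-1}$ entries from $L$. The determinant is therefore $\omega_h\lambda^c$ for some $\omega_h\in\cO$, with $c=\sum_{k=i}^{i+h}(H_k-H_{i-1})$. By Remark~\ref{strings}, this is the total length of the strings of $A(\Q,\bb)$ which start in degree at least $i$. That is the asserted value of $c$.

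We find $v(\omega_h)$ by induction on $h$. Apply Lemma~\ref{filtration} with $q=1$. The module $A(\cO,2\!:\!h)=(\nabla_1^\circ)^{\otimes h}$ has a filtration with factors $\nabla^\circ_{h-2k}(-k)$, and exactly one factor has $k=0$. Up to a unit, the determinant of the map $L$ into degree $j$ of $A(\cO,(2\!:\!h,\bb))$ is the product of the corresponding $\omega_{h-2k}$. Since $\bb$ is good, summing over the factors gives
$$\sum v(\omega_{h-2k})=\big\langle(1+z)^h\tau(\bb;z)\big\rangle_j=\sum\big\langle[h-2k+1]_z\tau(\bb;z)\big\rangle_{j-k}.$$
The terms with $0<k$ agree by induction, so the terms with $k=0$ agree.

Now assume that $\sigma+1<2i+h$. We use induction on $h$ with $i$ fixed. The matrix is block triangular. One diagonal block belongs to $y_0,\dots,y_{h-1}$. It is empty if $h=0$, and otherwise the induction hypothesis applies to it. The other diagonal block is $L\colon M_{j-1}\to M_j$. Since $\sigma<2j$, it has a maximal minor of valuation $\langle\tau(\bb;z)\rangle_j$, and $\langle\Theta(\bb;z)\rangle_j=0$. The product of the two minors has the required form.
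\end{proof}

\section{Producing a determinant of small valuation}

Let $I(\ba,j)$ be the ideal of $\Z[q,q^{-1}]$ which is generated by the maximal minors of $F\colon\cA(\ba)_{j-1}\to\cA(\ba)_j$. It is the zeroth Fitting ideal of the cokernel, so it commutes with base change and may be calculated from any presentation. In Theorem~\ref{upper} we find an element of $I(\ba,j)\Lambda$ with a known leading term in $t$. Throughout the section we adopt Data~\ref{data}, work over $\Lambda$, and write $\cA=\cA(\ba)$, $\sigma=\sigma(\ba)$, and $\cB=\cB_\ell(\ba)$.

Define the {\it height} of the monomial $x^{\pmb m}$ of $\cA$ to be
$$\psi(\pmb m)=\sum_{i=1}^n\left(\left\lfloor\frac{m_i}\ell\right\rfloor-\left\lfloor\frac{a_i-1-m_i}{\ell}\right\rfloor\right).$$
This is a second grading of the $\Lambda$-module $\cA$. Multiplication by a variable does not lower the height. Thus $F=F_0+F_+$, where $F_0$ preserves the height and $F_+$ raises it by at least one.

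Each exponent vector can be written uniquely as $\pmb m=\pmb u+\bo+\ell\pmb w$, where $\bb\in\cB$, $0\le u_i<\rho_i$, and $0\le w_i<b_i$. We use $x^{\pmb u}\otimes x^{\pmb w}\mapsto x^{\pmb u}\cdot x^{\bo+\ell\pmb w}$ to identify the $\Lambda$-modules
\begin{equation}\label{blocks}
\cA=\bigoplus_{\bb\in\cB}\cA(\br)\otimes M_\bb,\qquad\text{where }M_\bb=A(\Lambda,\bb).
\end{equation}
The height of $x^{\pmb u}\otimes x^{\pmb w}$ is $\psi=2|\pmb w|-\sigma(\bb)$. For a homogeneous element $y$ of $\cA(\br)$, put $\eta=2\deg y-\sigma(\br)$. By (\ref{center}), the degree $j=|\bo|+\deg y+\ell|\pmb w|$ of $y\otimes x^{\pmb w}$ satisfies
\begin{equation}\label{excess}
2j-\sigma=\eta+\ell\psi.
\end{equation}
Multiplication by $x_i$ gives a non-zero monomial of the same height exactly when $u_i+1<\rho_i$. Hence $F_0=F\otimes1$ in (\ref{blocks}).

By the $q$-multinomial theorem,
\begin{equation}\label{frob}
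F^\ell=X+tG,\qquad\text{where }X=x_1^\ell+\dots+x_n^\ell\text{ and }G\in\cA.
\end{equation}
The operator $X$ raises the height by exactly $2$. Since $\bar q^{\,\ell}=1$, it agrees with $1\otimes L$ modulo $t$. The part of $F^\ell$ which preserves the height is $F_0^\ell$, and so $F_0^\ell$ is divisible by $t$.

Consider a linear map, over the localization $\Lambda_{(t)}$, between free modules that are graded by height. We say that it has {\it weight at least $d$} if every matrix entry from height $\psi$ to height $\psi'$ has $t$-adic order at least $(d+\psi-\psi')/2$. In other words, $t$ counts for two units of height. These lower bounds add under composition. The preceding paragraph shows that
\begin{equation}\label{symbol}
F^\ell-1\otimes L-F_0^\ell\quad\text{has weight at least }3.
\end{equation}

For each $\bb$, use Lemma~\ref{fusion} to write $\cA(\br)=V_\bb\oplus(W_\ell\otimes N_\bb)$, and identify $N_\bb$ with $1\otimes N_\bb$. Let $F_N$ denote the operator of the $F$-module $N_\bb$. Put
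$$V=\bigoplus_{\bb}V_\bb\otimes M_\bb\qquad\text{and}\qquad U=\bigoplus_\bb N_\bb\otimes M_\bb.$$
These are submodules of $\cA$, graded by degree and by height. Let $f_\bb(z)$ and $g_\bb(z)$ be $z^{|\bo|}$ times the Hilbert series of $V_\bb$ and of $N_\bb$, respectively. Then
\begin{equation}\label{split}
n_\bb=f_\bb+[\ell]_z\,g_\bb,\qquad\text{and}\qquad|\eta|\le\ell-2\ \text{ on }V_\bb.
\end{equation}

\begin{Lemma}\label{presentation}
One has $\cA=V\oplus\bigoplus_{i=0}^{\ell-1}F^iU$. Let $\pi_V$ and $\pi_U$ be the projections onto $V$ and $U$, and put
$$\alpha=\pi_VF|_V,\qquad\beta=\pi_VF^\ell|_U,\qquad\gamma=\pi_UF|_V,\qquad\delta=\pi_UF^\ell|_U.$$
Then the following statements hold.
\begin{enumerate}
\item The module $\cA_j/F\cA_{j-1}$ is the cokernel of
$$\begin{bmatrix}\alpha&\beta\\\gamma&\delta\end{bmatrix}\colon V_{j-1}\oplus U_{j-\ell}\to V_j\oplus U_j.$$
\item The operator $F_N^\ell$ is divisible by $t$; write $F_N^\ell=tD$. The map $\gamma$ has weight at least $1$. The maps $\beta$ and $\delta-(tD\otimes1+1\otimes L)$ have weight at least $3$.
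\item On $\bar V$, the operator $\bar\alpha-F_0$ raises the height, and $\bar\alpha^\ell=1\otimes L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Observation~\ref{wall} gives $\cA=V\oplus\bigoplus_{i<\ell}F_0^iU$. Consider the linear map which fixes $V$ and sends $F_0^iy$ to $F^iy$ for $y\in U$ and $i<\ell$. It differs from the identity by a map which raises the height, so it is an automorphism and its inverse has the same form. This gives the decomposition, and it shows that $\pi_V$ and $\pi_U$ do not lower the height. Since $F\cA=FV+F^\ell U+\sum_{i=1}^{\ell-1}F^iU$, assertion (1) follows.

We have $F_0V\subseteq V$. Hence $\gamma=\pi_UF_+$ and $\alpha-F_0=\pi_VF_+$ both raise the height. Now take $y\in U$ of height $\psi$. Because $F_0^\ell$ is divisible by $t$, Observation~\ref{wall} gives $F_0^\ell y=\sum_{i<\ell}F_0^iy_i$, where each $y_i\in tU$ has height $\psi$ and $y_0=\varepsilon(F_N^\ell\otimes1)y$. So $t$ divides $F_N^\ell$. Replacing $F_0^iy_i$ by $F^iy_i$, and $\varepsilon$ by $1$, introduces an error of weight at least $3$. By (\ref{symbol}), up to such an error,
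$$F^\ell y\equiv(tD\otimes1+1\otimes L)y+\sum_{i=1}^{\ell-1}F^iy_i.$$
Apply $\pi_V$ and $\pi_U$ to finish the proof of (2).

Modulo $t$, the operator $F^\ell$ is $1\otimes L$, which preserves both $U$ and $V$. So $\bigoplus_{i<\ell}F^i\bar U$ is stable under $F$, and $\bar\alpha$ is the operator which $F$ induces on the quotient. It follows that $\bar\alpha^\ell=1\otimes L$.
\end{proof}

The next two lemmas treat the diagonal blocks $\alpha$ and $\delta$.

\begin{Lemma}\label{alpha}
Assume that every $\bb\in\cB$ is good. If $\sigma<2j$, then
$$v(\bar\alpha\colon\bar V_{j-1}\to\bar V_j)=\Big\langle\sum_\bb f_\bb(z)\,\tau(\bb;z^\ell)/[\ell]_z\Big\rangle_j.$$
\end{Lemma}

\begin{proof}
Let $v_j$ be the left side, and put $\mu=2j-\sigma$. By (\ref{excess}) and (\ref{split}), all heights in $\bar V_j$ are non-negative, and $\eta=\mu$ in height zero.

We first show that $v_j$ is finite. Work over the fraction field of $\cO$. Elements of positive height are in the image of $1\otimes L=\bar\alpha^\ell$, by Stanley's theorem. An element of height zero is in the image of $F_0$, because the generators of the summands $W_r(-k)$ of $V_\bb$ have $\eta\le0$. Such an element differs from an element of the image of $\bar\alpha$ by terms of positive height. So $\bar\alpha$ maps onto $\bar V_j$ over the fraction field.

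Next we show that, over $\cO$,
\begin{equation}\label{deep}
(\ker\bar\alpha)_j\subseteq\bar\alpha^{\min\{\mu,\ell\}}\bar V.
\end{equation}
Let $y\in(\ker\bar\alpha)_j$, and let $y_0$ be its component of height zero. By Lemma~\ref{presentation}(3), both $F_0$ and $1\otimes L$ annihilate $y_0$. The elements of $\bar V_\bb$ which have $\eta=\mu$ and are killed by $F$ lie in the summands of the form $W_{\mu+1}(-k)$, and so they lie in $F^\mu\bar V_\bb$. Hence $y_0=F_0^\mu y'$ for some $y'$ of height zero with $(1\otimes L)y'=0$. The element $y-\bar\alpha^\mu y'$ is killed by $\bar\alpha^\ell=1\otimes L$, and all of its components have positive height. By Lemma~\ref{kerim}, it is in the image of $1\otimes L=\bar\alpha^\ell$. This proves (\ref{deep}).

Apply (\ref{deep}) in degree $j+i$ to see that $(\ker\bar\alpha)_{j+i}\subseteq\bar\alpha^{i+1}\bar V_{j-1}$ for $0\le i\le\ell-2$. Repeated use of (\ref{add}) now gives
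$$v_j+\dots+v_{j+\ell-1}=v\big(1\otimes L\colon\bar V_{j-1}\to\bar V_{j+\ell-1}\big)=\Big\langle\sum_\bb f_\bb(z)\tau(\bb;z^\ell)\Big\rangle_{j+\ell-1}.$$
For the second equality, note that by (\ref{excess}) and (\ref{split}) only degrees $k$ of $M_\bb$ with $\sigma(\bb)<2k$ contribute to either side, so Definition~\ref{good} applies. The right side of the lemma satisfies the same recursion, and both sides vanish for large $j$. Descending induction on $j$ completes the proof.
\end{proof}

\begin{Lemma}\label{delta}
Assume that every $\bb\in\cB$ is good and that $\sigma<2j$. In suitable bases, each member of which has a single height, the map
$\lambda\bar D\otimes1+1\otimes L\colon\bar U_{j-\ell}\to\bar U_j$
has a maximal minor $\omega\lambda^c$ with
$$c=c_\ell(\ba,j)\qquad\text{and}\qquad v(\omega)=\Big\langle\sum_\bb g_\bb(z)\,\tau(\bb;z^\ell)\Big\rangle_j.$$
\end{Lemma}

\begin{proof}
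Use the monomial basis of $M_\bb$, and a basis of $N_\bb$ which is adapted to the filtration of Lemma~\ref{fusion}. The matrix is then block triangular, so we may choose a minor for each factor $\nabla_m(-k)$ separately and multiply the results. On such a factor,
$$De_i=\frac{[m-i][m-i-1]\cdots[m-i-\ell+1]}{[\ell]}\,e_{i+\ell}$$
if $\ell\le m-i$, and $De_i=0$ otherwise. Write $m-i=\ell r+d$ with $0\le d<\ell$. When $1\le r$, the numerator consists of $[\ell r]$ and units, and $[\ell r]/[\ell]\equiv r$ modulo $t$. Fix $d\le m$, and write $m-d=\ell h+d'$ with $0\le d'<\ell$. After rescaling by units, the vectors $e_{m-d-\ell r}$, for $0\le r\le h$, form the basis $y_0,\dots,y_h$ of a copy of $\nabla_h^\circ$ on which $\bar D$ acts as $\partial$. The factor is the direct sum of these copies.

Since $m+2k=\sigma(\br)-\ell+1$, the vector $y_r$ has $\eta=\ell(h-2r)+d'-d-(\ell-1)$. By (\ref{excess}), degree $j$ of $\bar U$ corresponds to the degree $j'$ of $\nabla_h^\circ\otimes\bar M_\bb$ which satisfies
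$$2j-\sigma=\ell\big(2j'-h-\sigma(\bb)\big)+d'-d-(\ell-1).$$
If no integer $j'$ satisfies this equation, then the copy contributes nothing. Otherwise $\sigma(\bb)+h<2j'$, because $d'-d-(\ell-1)\le0$, and Lemma~\ref{classical} applies. The Hilbert series of the copies add up to $g_\bb$. We obtain the asserted value of $v(\omega)$, together with $c=\langle\sum_\bb g_\bb(z)\Theta(\bb;z^\ell)\rangle_j$.

By Observation~\ref{T}(1) and (\ref{split}),
$$c_\ell(\ba,j)-c=\Big\langle\sum_\bb f_\bb(z)\Theta(\bb;z^\ell)/[\ell]_z\Big\rangle_j.$$
Each term $z^i$ of the numerator has $2i-\sigma=\eta+\ell\psi$ with $\eta\le\ell-2$ and $\psi\le0$. Division by $[\ell]_z$ lowers the degree by $\ell-1$. So the quotient has degree less than $\sigma/2$, and $c=c_\ell(\ba,j)$.
\end{proof}

\begin{Theorem}\label{upper}
Adopt Data {\rm\ref{data}}. Assume that every $\bb\in\cB_\ell(\ba)$ is good and that $\sigma(\ba)<2j$. Then $I(\ba,j)\Lambda$ contains an element $t^{c_\ell(\ba,j)}\Delta$, where $\Delta\in\Lambda$ and $\bar\Delta\ne0$. In type {\rm(II)},
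$$v(\bar\Delta)=\sum_{1\le e}c_{\ell p^e}(\ba,j).$$
\end{Theorem}

\begin{proof}
Give $V$ a basis each member of which has a single degree and a single height. Select columns in $V_{j-1}$ which give a maximal minor of $\bar\alpha$ of least valuation, and select the columns in $U_{j-\ell}$ which are provided by Lemma~\ref{delta}. Let $\alpha',\beta',\gamma',\delta'$ be the restrictions to the selected columns. By Lemma~\ref{alpha}, $\alpha'$ is invertible over $\Lambda_{(t)}$. By Lemma~\ref{presentation}(1), the ideal $I(\ba,j)\Lambda$ contains
\begin{equation}\label{schur}
\det\begin{bmatrix}\alpha'&\beta'\\\gamma'&\delta'\end{bmatrix}=\det\alpha'\cdot\det S,\qquad\text{where }S=\delta'-\gamma'(\alpha')^{-1}\beta'.
\end{equation}

If $(\eta,\psi)$ occurs in $V_j$ and $(\eta',\psi')$ occurs in $V_{j-1}$, then (\ref{excess}) and (\ref{split}) give
$$-2\ell<\eta-\eta'-2=\ell(\psi'-\psi).$$
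So $(\alpha')^{-1}$ lowers the height by at most one, and it has weight at least $-1$. By Lemma~\ref{presentation}(2), the map $\gamma'(\alpha')^{-1}\beta'$ has weight at least $3$. Thus $S$ differs from the restriction of $tD\otimes1+1\otimes L$ by a map of weight at least $3$.

An entry of $tD\otimes1+1\otimes L$ from height $\psi$ to height $\psi'$ is $t^{(2+\psi-\psi')/2}$ times the corresponding entry of $D\otimes1+1\otimes L$. In every term of the determinant these exponents have the same sum. That sum is the exponent $c$ of Lemma~\ref{delta}, because the minor $\omega\lambda^c$ is not zero. A term of $\det S$ which uses an entry of the error has $t$-adic order greater than $c$. Hence $t^{-c}\det S$ lies in $\Lambda_{(t)}$ and reduces to $\omega$. Since $t$ is prime, (\ref{schur}) equals $t^c\Delta$, with $\Delta\in\Lambda$ and $\bar\Delta=\omega\det\bar\alpha'$. Lemmas~\ref{alpha} and~\ref{delta}, together with (\ref{split}), give
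$$v(\bar\Delta)=\Big\langle\sum_\bb n_\bb(z)\,\tau(\bb;z^\ell)/[\ell]_z\Big\rangle_j.$$
In type (II), Observation~\ref{T}(2) identifies this with $\sum_{1\le e}c_{\ell p^e}(\ba,j)$.
\end{proof}

\section{The calculation of $I(\ba,j)$}

We now prove the main theorem. The first step is to determine the power of each $\Phi_\ell$ which divides $I(\ba,j)$.

\begin{Proposition}\label{lower}
Let $(\Lambda,\ell)$ have type {\rm(I)}. If $\sigma(\ba)<2j$, then the $\Lambda$-module $\cA_j/F\cA_{j-1}$ has length $c_\ell(\ba,j)$.
\end{Proposition}

\begin{proof}
Let $\nu_j$ be this length. Every tuple is good in type (I), so Theorem~\ref{upper} gives
\begin{equation}\label{le}
\nu_j\le c_\ell(\ba,j)\qquad\text{whenever }\sigma(\ba)<2j.
\end{equation}
We claim that, for every $k$,
\begin{equation}\label{ge}
\langle P_\ell(\ba;z)\rangle_k\le\operatorname{length}\big(\cA_k/F^\ell\cA_{k-\ell}\big).
\end{equation}

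Take $X$ and $G$ as in (\ref{frob}). Each summand $x^{\pmb u}\otimes M_\bb$ of (\ref{blocks}) is stable under $X$, and $X$ acts on it as $L$ modulo $t$. The residue field $\cO$ has characteristic zero, so Remark~\ref{strings} applies to this summand. Thus $\cA$ has a homogeneous basis made of strings $e_0,\dots,e_m$, with $Xe_i=e_{i+1}$ and $Xe_m=0$. By Observation~\ref{T}(1), the strings which start in degree $k$ have total length $\langle P_\ell(\ba;z)\rangle_k$. Consider
$$\Gamma=\{y\in\cA\mid X^ry\in t^r\cA\text{ for all }0\le r\}.$$
The elements $t^{m-i}e_i$ form a basis of $\Gamma$, and $X\Gamma\subseteq t\Gamma$. The element $X$ is central modulo $t$, so $(\operatorname{ad}X)^iG\in t^i\cA$ for all $i$. The identity
$$X^rG=\sum_{i=0}^r\binom ri\big((\operatorname{ad}X)^iG\big)X^{r-i}$$
then shows that $G\Gamma\subseteq\Gamma$. Therefore $F^\ell\Gamma\subseteq t\Gamma$, and $F^\ell$ induces a map
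$$\cA_{k-\ell}/\Gamma_{k-\ell}\to\cA_k/t\Gamma_k,$$
whose cokernel is a quotient of $\cA_k/F^\ell\cA_{k-\ell}$. A basis vector $e_i$ of degree $k$ contributes $m-i+1$ to the length of the target. If $1\le i$, then $e_{i-1}$ contributes the same amount to the length of the source. The last vector of a string contributes nothing to the source. So the length of the target exceeds the length of the source by $\langle P_\ell(\ba;z)\rangle_k$, and (\ref{ge}) follows.

The length of the cokernel of a composition is at most the sum of the lengths of the cokernels of its factors. Take $k=j+\ell-1$ in (\ref{ge}) to obtain
$$\sum_{i=0}^{\ell-1}c_\ell(\ba,j+i)=\langle P_\ell(\ba;z)\rangle_{j+\ell-1}\le\sum_{i=0}^{\ell-1}\nu_{j+i}.$$
This forces equality in (\ref{le}).
\end{proof}

\begin{Theorem}\label{main}
Let $\ba$ be an $n$-tuple of positive integers, and let $j$ be an integer with $\sigma(\ba)<2j$. Then the integers $c_\ell(\ba,j)$, for $2\le\ell$, are non-negative, almost all of them are zero, and the following statements hold.
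\begin{enumerate}
\item The ideal $I(\ba,j)$ of $\Z[q,q^{-1}]$ is generated by $\displaystyle\prod_{2\le\ell}\Phi_\ell(q)^{c_\ell(\ba,j)}$.
\item The group $C(\ba)_j$ has order $\displaystyle\prod_{p\text{ \rm prime}}\ \prod_{1\le e}p^{\,c_{p^e}(\ba,j)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first two claims follow from Proposition~\ref{lower} and Observation~\ref{T}(1). Assertion (2) is obtained from (1) by setting $q=1$, because $\Phi_\ell(1)$ is $p$ if $\ell$ is a power of the prime $p$, and is $1$ for every other $\ell$ with $2\le\ell$.

Let $\Pi$ be the product in (1). The $\Phi_\ell$ are non-associate primes of the factorial ring $\Z[q,q^{-1}]$. So Proposition~\ref{lower} shows that $I(\ba,j)=\Pi J$ for some ideal $J$. We prove that $J$ is the unit ideal by induction on $\max a_i$, for all $n$ and $j$ at once.

Suppose that $\max a_i\le2$, and let $h$ entries be equal to $2$. Then $\cA(\ba)=\nabla_1^{\otimes h}$. By Lemma~\ref{filtration} and a comparison of Hilbert series, this module has a filtration in which $\nabla_{h-2k}(-k)$ occurs $\kappa_k=\kappa_k(\ba)$ times. For $k\le h-j$, the map $F$ into degree $j$ of this factor is multiplication by $[h+1-j-k]$. The other factors vanish in degree $j$. Hence $I(\ba,j)$ contains $\prod_{k\le h-j}[h+1-j-k]^{\kappa_k}$. The exponent of $\Phi_\ell$ in this product is
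$$\sum_{1\le i}\kappa_{h+1-j-i\ell}=-\sum_{1\le i}\kappa_{j+i\ell}=\left\langle\frac{(1-z)(1+z)^h}{1-z^\ell}\right\rangle_j=c_\ell(\ba,j),$$
because $P_\ell(\ba;z)=(1+z)^h$. So $\Pi\in I(\ba,j)$.

Now suppose that $3\le\max a_i$. Let $\mathfrak m$ be a maximal ideal of $\Z[q,q^{-1}]$, and let $(\Lambda,\ell)$ be the corresponding data of type (II). If $\bb\in\cB_\ell(\ba)$, then $b_i\le\lceil a_i/2\rceil$. Thus every entry of $(2\!:\!h,\bb)$ is less than $\max a_i$, and $\bb$ is good by induction. Theorem~\ref{upper} provides an equation $t^{c_\ell(\ba,j)}\Delta=\Pi y$ with $y\in J\Lambda$. By (\ref{nonunits}), up to a unit of $\Lambda$,
\begin{equation}\label{compare}
\Delta=y\prod_{1\le e}\Phi_{\ell p^e}^{\,c_{\ell p^e}(\ba,j)}.
\end{equation}
Again by (\ref{nonunits}), $\Phi_{\ell p^e}$ is a unit multiple of $[\ell p^e]/[\ell p^{e-1}]=\sum_{i=0}^{p-1}q^{i\ell p^{e-1}}$, and this sum reduces to $p$ in $\cO$. So the image of $\Phi_{\ell p^e}$ in $\cO$ has valuation $1$. Compare (\ref{compare}) with the value of $v(\bar\Delta)$ in Theorem~\ref{upper} to see that $v(\bar y)=0$. Thus $y$ is a unit and $J\not\subseteq\mathfrak m$. Since $\mathfrak m$ is arbitrary, $J$ is the unit ideal.
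\end{proof}

\begin{Corollary}\label{alldegrees}
Let $\ba$ be an $n$-tuple of positive integers.
\begin{enumerate}
\item If $2j\le\sigma(\ba)$, then $C(\ba)_j\cong\Z^{\kappa_j(\ba)}\oplus C(\ba)_{\sigma(\ba)+1-j}$.
\item For every positive integer $d$, one has $A(\Z,\ba)/L^dA(\Z,\ba)\cong C((\ba,d))$.
\end{enumerate}
Consequently, {\rm(\ref{order})} gives the order of the torsion subgroup of the cokernel of every power of $L$ in every degree.
\end{Corollary}

\begin{proof}
Pair each monomial with its complement in $\prod x_i^{a_i-1}$. The matrices of $L$ into degree $j$ and into degree $\sigma(\ba)+1-j$ are then transposes of one another, so they have the same non-zero invariant factors. The rank in (1) is given by Remark~\ref{strings}. For (2), eliminate the last variable of $C((\ba,d))$.
\end{proof}

\section{The least degree of a relation in characteristic $p$}

Let $\overline{\mathrm{Syz}}(\pmb k,n,\ba)$ be the module of relations on $x_1^{a_1},\dots,x_{n-1}^{a_{n-1}},(x_1+\dots+x_{n-1})^{a_n}$ over $\pmb k[x_1,\dots,x_{n-1}]$, modulo the Koszul relations. Let $\operatorname{mgd}$ denote the least degree of a non-zero element, and put $E(\ba)=\lfloor(\sigma(\ba)+3)/2\rfloor$. Kustin and Vraciu \cite[Thm.~2.1 and Cor.~2.2]{KV} show that $\operatorname{mgd}\overline{\mathrm{Syz}}(\pmb k,n,\ba)$ is the least $j$ for which $L\colon A(\pmb k,\ba)_{j-1}\to A(\pmb k,\ba)_j$ is not injective, and that the WLP holds if and only if this $j$ is at least $E(\ba)$. Their main theorems decide this inequality for equal exponents.

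The value of $\operatorname{mgd}\overline{\mathrm{Syz}}(\pmb k,n,\ba)$ was found by Han \cite{Han} for $n=3$, and by Vraciu \cite{V} for more variables under additional hypotheses on $\ba$. The general case needs only the degrees of the functions $T_\ell$. Part (2) below is another form of the criterion of \cite{KMRR3,La}.

\begin{Theorem}\label{mgd}
Let $\pmb k$ be an infinite field of characteristic $p$. For each positive integer $\ell$, put
$$E_\ell(\ba)=\min_{\bb\in\cB_\ell(\ba)}\Big\{\ell\max\{E(\bb),b_1,\dots,b_n\}+\sum_{i=1}^n\max\{0,a_i-\ell b_i\}\Big\}.$$
Then the following statements hold.
\begin{enumerate}
\item $\operatorname{mgd}\overline{\mathrm{Syz}}(\pmb k,n,\ba)=\min\{E_{p^e}(\ba)\mid0\le e\}$.
\item The ring $A(\pmb k,\ba)$ has the WLP if and only if $E(\ba)\le E_{p^e}(\ba)$ for every positive integer $e$.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $0\le2k\le\sigma(\bb)$, the integer $\kappa_k(\bb)$ is the Kostka number of shape $(\sigma(\bb)-k,k)$ and content $(b_1-1,\dots,b_n-1)$. Hence
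\begin{equation}\label{kostka}
0<\kappa_k(\bb)\iff\max b_i-1\le\sigma(\bb)-k.
\end{equation}
It follows that $\sigma(\bb)+1-\deg\Theta(\bb;z)=\max\{E(\bb),b_1,\dots,b_n\}$. There is no cancellation in Observation~\ref{T}(1). So, by (\ref{center}), $T_\ell(\ba;z)$ has a positive leading coefficient and has degree $\sigma(\ba)+1-E_\ell(\ba)$.

Let $j<E(\ba)$; that is, $2j\le\sigma(\ba)+1$. By transposition and Theorem~\ref{main}, $L$ fails to be injective on $A(\pmb k,\ba)_{j-1}$ exactly when $c_{p^e}(\ba,\sigma(\ba)+1-j)\ne0$ for some positive $e$. Put $m=\min\{E_{p^e}(\ba)\mid1\le e\}$. If $m<E(\ba)$, then the least such $j$ is $m$. If $E(\ba)\le m$, then there is no such $j$. This proves (2). It also proves (1) when $m<E(\ba)$, because $E_1(\ba)=\max\{E(\ba),a_1,\dots,a_n\}$.

If $E(\ba)\le m$, then $L$ has the same ranks as in characteristic zero. So the left side of (1) is $\sigma(\ba)+1-\deg\Theta(\ba;z)=E_1(\ba)$. Finally, $a_i\le\ell b_i+o_i$ gives $\max a_i\le m$, and hence $E_1(\ba)\le m$.
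\end{proof}

\section{The Smith normal form of $L$ when $n=3$}

In this section $n=3$. Chen, Guo, Jin, and Liu \cite{CGJL} related the Smith normal forms of $L$ in the various degrees to one another by means of a lemma on Toeplitz matrices. Their lemma reduces the structure of the groups $C(\ba)_j$ to a knowledge of all of their orders, which Theorem~\ref{main} supplies. We include a short proof of the lemma.

\begin{Lemma}[compare {\cite[Lemma 2.6]{CGJL}}]\label{hankel}
Let $h_0,h_1,\dots$ be integers, and let $1\le r\le\min\{k,m\}$. For fixed $r$, the greatest common divisor of the $r\times r$ minors of $(h_{i+i'})_{0\le i<k,\ 0\le i'<m}$ depends only on $k+m$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be the linear functional on $\Q[\xi_1,\dots,\xi_r]$ which sends $\xi_1^{e_1}\cdots\xi_r^{e_r}$ to $h_{e_1}\cdots h_{e_r}$. The minor with rows $i_1,\dots,i_r$ and columns $i'_1,\dots,i'_r$ is
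$$\frac1{r!}\varphi\big(\det(\xi_u^{i_w})\det(\xi_u^{i'_w})\big).$$
Thus, up to sign, the minors are the numbers $\frac1{r!}\varphi\big(s_\lambda s_\mu\prod_{u<w}(\xi_u-\xi_w)^2\big)$, where $s_\lambda$ and $s_\mu$ are Schur polynomials with $\lambda_1\le k-r$ and $\mu_1\le m-r$. The Schur polynomials with $\lambda_1\le c$ span the same abelian group as the products of at most $c$ elementary symmetric polynomials. So the $s_\lambda s_\mu$ span the same group as the products of at most $k+m-2r$ elementary symmetric polynomials.
\end{proof}

Call a triple $\bb$ of positive integers {\it admissible} if $|\bb|$ is odd and $2\max b_i<|\bb|$. Define
$$\delta_\ell(\ba)=\max\Big(\{0\}\cup\Big\{\ell-\sum_{i=1}^3|a_i-\ell b_i|\ \Big|\ \bb\text{ is admissible}\Big\}\Big).$$
Taxicab distances of this kind were introduced by Han \cite{Han}. The ranks of $L$ in characteristic $p$ depend only on the largest of the numbers $\delta_{p^e}(\ba)$. Over the integers all of them play a role.

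\begin{Lemma}\label{three}
If $n=3$, $2\le\ell$, and $\sigma(\ba)<2j$, then
$$c_\ell(\ba,j)=\max\Big\{0,\ \frac{\sigma(\ba)+\delta_\ell(\ba)+1}2-j\Big\}.$$
\end{Lemma}

\begin{proof}
Write $\sigma=\sigma(\ba)$ and $\delta=\delta_\ell(\ba)$. Only the terms $z^k$ of $P_\ell(\ba;z)$ with $j+\ell-1\le k$ affect $c_\ell(\ba,j)$, and these terms satisfy $2\ell-1\le2k-\sigma$. A term of $n_\bb(z)\Theta(\bb;z^\ell)$ has $2k-\sigma=\eta+\ell\psi$, with $\psi\le0$ and
$$\eta\le\sigma(\br)=3\ell-3-\sum|a_i-\ell b_i|.$$
So a relevant term has $\psi=0$ and $\sum|a_i-\ell b_i|<\ell$. By (\ref{kostka}), $\Theta(\bb;z)$ has a term with $\psi=0$ exactly when $\bb$ is admissible. By the Clebsch--Gordan formula, that term is $z^{\sigma(\bb)/2}$, with coefficient $1$.

Distinct admissible triples are at taxicab distance at least $2$, so at most one of them satisfies $\sum|a_i-\ell b_i|<\ell$. If there is none, then $\delta=0$ and $c_\ell(\ba,j)=0$, as asserted. If there is one, then $\sigma(\br)=2\ell-3+\delta$, and
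$$c_\ell(\ba,j)=\left\langle z^{(\sigma+\delta-1)/2}\,\frac{(1-z^{-\rho_1})(1-z^{-\rho_2})(1-z^{-\rho_3})}{(1-z^{-\ell})(1-z^{-1})^2}\right\rangle_j.$$
We have $(\sigma+\delta-1)/2-j<\delta\le\rho_i\le\ell$. The fraction may therefore be replaced by $(1-z^{-1})^{-2}$, and the formula follows.
\end{proof}

\begin{Theorem}\label{snf}
Let $\ba$ be a triple of positive integers. For $\sigma(\ba)<2i$, put
$$D_i=\prod_{p\text{ \rm prime}}p^{\,\#\{e\ \mid\ 1\le e\text{ \rm and }2i-\sigma(\ba)<\delta_{p^e}(\ba)\}}.$$
If $\sigma(\ba)<2j$, then $C(\ba)_j\cong\bigoplus_{j\le i}\Z/D_i\Z$.
\end{Theorem}

\begin{proof}
Theorem~\ref{main} and Lemma~\ref{three} give $D_i=|C(\ba)_i|/|C(\ba)_{i+1}|$. We may assume that $a_3$ is the largest exponent. We have
$$C(\ba)\cong\Z[x,y]/(x^{a_1},y^{a_2},(x+y)^{a_3}).$$
If $a_1+a_2-2<j$, then both sides of the asserted isomorphism vanish. Otherwise, the inequality $\sigma(\ba)<2j$ gives $a_3\le j$, and $C(\ba)_j$ is the cokernel of the Toeplitz matrix
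\begin{equation}\label{toeplitz}
\left[\binom{a_3}{i-i'}\right],\qquad j-a_2<i<a_1,\quad0\le i'\le j-a_3.
\end{equation}
This matrix has $a_1+a_2-1-j$ rows and at least as many columns. The difference $i-i'$ runs from $a_3-a_2+1$ to $a_1-1$, whatever the value of $j$. Reverse the order of the columns and apply Lemma~\ref{hankel}. The greatest common divisor of the $r\times r$ minors of (\ref{toeplitz}) is equal to that of the maximal minors in degree $a_1+a_2-1-r$, and this is $|C(\ba)_{a_1+a_2-1-r}|$. So the invariant factors of (\ref{toeplitz}) are the $D_i$ with $j\le i\le a_1+a_2-2$. All later $D_i$ are equal to $1$.
\end{proof}

\begin{Corollary}\label{carlitz}
Let $d$ and $s$ be positive integers and $0\le b\le d$. Let
$$M_{d,b,s,s}=\left[\binom d{b+i-i'}\right]_{1\le i,i'\le s}$$
be the Carlitz matrix, and put $\ba=(b+s,\,d-b+s,\,d)$. Then
$$\coker M_{d,b,s,s}\cong\bigoplus_{1\le i}\ \bigoplus_{p\text{ \rm prime}}\Z/p^{\,m(p,i)}\Z,$$
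where $m(p,i)$ is the number of positive integers $e$ with $2i\le\delta_{p^e}(\ba)$.
\end{Corollary}

\begin{proof}
Take $j=d+s-1$, so that $2j=\sigma(\ba)+1$. The degree $j$ component of $\Z[x,y]/(x^{a_1},y^{a_2})$ has the basis $x^iy^{j-i}$, for $b\le i<b+s$. The multiples of $(x+y)^d$ by the monomials of degree $s-1$ give the columns of $M_{d,b,s,s}$. So the cokernel is $C(\ba)_j$, and Theorem~\ref{snf} applies.
\end{proof}

For example, $M_{4,2,2,2}=\left[\begin{smallmatrix}6&4\\4&6\end{smallmatrix}\right]$ belongs to $\ba=(4,4,4)$. The non-zero values of $\delta_{p^e}(\ba)$ are $\delta_4=4$ and $\delta_5=2$, and the cokernel is $\Z/10\Z\oplus\Z/2\Z$.

\end{document}
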